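\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\one}{\mathbf{1}}

\title[Compressible Navier--Stokes equations with constant viscosities]{Global Regular Solutions of the Two-Dimensional Compressible Navier--Stokes Equations with Constant Viscosities, Stiff Pressure, and Large Initial Data of Radial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider radially symmetric barotropic flow in the whole plane, with constant viscosity coefficients and positive far-field density. For a class of smooth, rapidly growing pressure laws, we prove that all $H^3$ data with positive density generate global regular solutions, and that the density is bounded uniformly in time. Neither the size of the data nor the viscosities are restricted. For the power law $P=\rho^\gamma$, the same proof gives global regularity when $\gamma$ exceeds an explicit polynomial in the size of the data. The main step is a Morawetz-type estimate which shows that a converging flow loses almost all of its energy before it can double the density at the origin. An estimate for the gradient of the effective viscous flux replaces the Bresch--Desjardins entropy.
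\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous barotropic fluid in $\mathbb{R}^2$, with density $\rho$ and velocity $\bu$, obeys the compressible Navier--Stokes system (\textbf{CNS}):
\begin{equation}\label{cns}
\begin{cases}
\rho_t+\diver(\rho\bu)=0,\\[2pt]
(\rho\bu)_t+\diver(\rho\bu\otimes\bu)+\nabla P(\rho)=\mu\Delta\bu+(\mu+\lambda)\nabla\diver\bu.
\end{cases}
\end{equation}
Here the viscosity coefficients are \emph{constants} with $\mu>0$ and $\mu+\lambda\ge0$, and we put $\nu=2\mu+\lambda$. The pressure is derived from a specific internal energy $i(\rho)>0$:
\[
P(\rho)=\rho^2i'(\rho),\qquad g(\rho):=\frac{\rho\, i'(\rho)}{i(\rho)}.
\]
We call $g$ the \emph{stiffness}. For the polytropic law $P=A\rho^\gamma$ it is the constant $\gamma-1$. We prescribe radially symmetric data and a far-field state $\bar\rho>0$:
\begin{equation}\label{data}
(\rho,\bu)(0,\bx)=\Big(\rho_0(|\bx|),\,u_0(|\bx|)\frac{\bx}{|\bx|}\Big),\qquad (\rho,\bu)\to(\bar\rho,\boldsymbol 0)\ \ \text{as }|\bx|\to\infty.
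\end{equation}

For constant viscosities, global smooth solutions are known near equilibrium \cite{MN}, for small energy \cite{LX}, and for large bulk viscosity \cite{DM}. For large data there are weak solutions \cite{Lions,Hoff92}, and there are smooth symmetric solutions in domains that exclude the origin \cite{Jiang}. In three dimensions, smooth radial solutions may implode at the origin \cite{MRRS}. Whether large radial flows with constant viscosities stay regular in a planar domain containing the origin is a long-standing question; see the introductions of \cite{CZZ1,CZZ2}.

The large-data regularity theorems known to us that include the origin all require a viscosity that grows with the density. One line of work keeps $\mu$ constant and lets $\lambda(\rho)$ grow. It starts with Vaigant--Kazhikhov \cite{VK}; see \cite{HSYY,HM} for radial flow and \cite{LLY,FJLL} for recent results without symmetry. A second line treats $\mu,\lambda\sim\rho^\delta$ under the Bresch--Desjardins (BD) relation \cite{BD}; see Huang--Meng--Zhang \cite{HMZ}, Chen--Zhang--Zhu \cite{CZZ1,CZZ2}, and Lei--Liang \cite{LL}. K.~Li \cite{Li} has removed the BD relation in the plane for $\frac12\le\delta\le1$. On the other side, three-dimensional implosion persists for small $\delta>0$ \cite{CLZ}.

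In this paper we answer the question affirmatively, for all data, when the pressure is sufficiently stiff at high density. Our argument shares its use of superquadratic multipliers with the scheme of Chen--Zhang--Zhu \cite{CZZ2}. They test the momentum equation with nonlinear multipliers that go beyond the critical integrability of the velocity, control the pressure near the origin by radially weighted estimates, and convert the gain into a density bound through the effective velocity. Two obstacles arise when the viscosities are constant:
\begin{itemize}
\item There is no BD entropy, and hence no a priori control of $\nabla\rho$.
\item The energy is supercritical. For $P=A\rho^\gamma$, the scaling symmetry of \eqref{cns} that contracts lengths by a factor $\ell>1$ multiplies the energy by $\ell^{-2/(\gamma+1)}$. The pressure therefore cannot be treated as a perturbation of the viscous term.
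\end{itemize}
We overcome the first by an estimate for the effective viscous flux, and the second by using approximate entropies of the Euler equations.

Several ingredients are borrowed. The effective viscous flux goes back to \cite{Hoff95,Lions}, and its parabolic equation is the analogue of the active potential equation of \cite{CDNP}. Testing such an equation with slowly growing functions is the method of \cite{BG}. Our entropies are the formal limit $\gamma\to\infty$ of those in \cite{LPT}, which were applied to viscous flow in \cite{CP}. Lemma \ref{rough} is a version of the estimate in \cite{Des}. The identity in \S\ref{s-upper} localizes the transported quantity of \cite{VK,Lions}, with the pressure acting as damping as in \cite{Zl}. That a density bound implies regularity in two dimensions is known for power laws \cite{SZ}.

The paper is arranged as follows. The results are stated in \S\ref{s-main}, and \S\ref{s-not} contains the notation and the strategy. Basic estimates are collected in \S\ref{s-basic}, and the effective viscous flux is studied in \S\ref{s-flux}. In \S\ref{s-decay} we show that little energy reaches high speeds. The density is bounded in \S\ref{s-upper}, and the proofs are completed in \S\ref{s-global}.

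\section{Main Theorems}\label{s-main}

We assume throughout that $i\in C^\infty(0,\infty)$ and that, for some constant $\kappa\ge0$,
\begin{equation}\label{law}
g(\rho)\ge1,\qquad 0\le\rho g'(\rho)\le\kappa g(\rho)\qquad\text{for all }\rho>0.
\end{equation}
In particular, $P'>0$. The initial data satisfy
\begin{equation}\label{reg}
\inf\rho_0>0,\qquad(\rho_0-\bar\rho,\bu_0)\in H^3(\mathbb{R}^2).
\end{equation}

\begin{mydef}
A solution of \eqref{cns}--\eqref{data} is \emph{regular} on $[0,T]$ if
\[
\inf_{[0,T]\times\mathbb{R}^2}\rho>0,\qquad(\rho-\bar\rho,\bu)\in C([0,T];H^3(\mathbb{R}^2)),\qquad\bu\in L^2(0,T;H^4(\mathbb{R}^2)).
\]
It is \emph{global} if it is regular on $[0,T]$ for every $T>0$.
\end{mydef}

\subsection{Arbitrary data}

\begin{thm}\label{thm1}
Assume \eqref{law} and
\begin{equation}\label{stiff}
\limsup_{\rho\to\infty}\rho^{-20}g(\rho)=\infty.
\end{equation}
Then, for all constant viscosities as above and all radially symmetric data satisfying \eqref{reg}, problem \eqref{cns}--\eqref{data} has a unique global regular solution. This solution is radially symmetric, and its density is bounded on $[0,\infty)\times\mathbb{R}^2$.
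\end{thm}

For example, \eqref{law} and \eqref{stiff} hold for $i=\rho e^{\rho^\kappa}$ with $\kappa>20$, that is, for $P=\rho^2(1+\kappa\rho^\kappa)e^{\rho^\kappa}$.

\subsection{A quantitative criterion}
Put $\bar P=P(\bar\rho)$ and
\begin{gather*}
\Pi(\rho)=\rho\int_{\bar\rho}^\rho\frac{P(\varrho)-\bar P}{\varrho^2}\dd\varrho,\\
M=2+\frac1{\bar\rho}+\|\nabla\bu_0\|_{L^2}^2+\frac1{\nu^2}\int_{\mathbb{R}^2}\Big(\frac12\rho_0|\bu_0|^2+\Pi(\rho_0)\Big)\dd\bx.
\end{gather*}

\begin{thm}\label{thm2}
There is a constant $C_\kappa$, depending only on $\kappa$, with the following property. Assume \eqref{law} and \eqref{reg}, and suppose that some number $\Lambda$ satisfies
\begin{equation}\label{crit}
\Lambda\ge4\max\{1,\|\rho_0\|_{L^\infty}\},\qquad P(\Lambda/4)\ge1,\qquad g(\Lambda)\ge C_\kappa(\Lambda M)^{20}.
\end{equation}
Then \eqref{cns}--\eqref{data} has a unique global regular solution. It is radially symmetric, and $\rho<\Lambda$ on $[0,\infty)\times\mathbb{R}^2$.
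\end{thm}

Under \eqref{stiff}, conditions \eqref{crit} hold along a sequence $\Lambda\to\infty$. Thus Theorem \ref{thm1} follows from Theorem \ref{thm2}.

\begin{cor}\label{cor}
Fix the viscosities and radially symmetric data satisfying \eqref{reg}, with $\rho_0\le1$ and $\bar\rho<1$. There is $\gamma_0$ such that, for $P=\rho^\gamma$ and every $\gamma\ge\gamma_0$, the regular solution is global and $\rho<4$.
\end{cor}

Indeed, $\Pi(\rho_0)\le C(\bar\rho)(\rho_0-\bar\rho)^2$ uniformly in $\gamma\ge2$. Hence $M$ is bounded independently of $\gamma$, and Theorem \ref{thm2} applies with $\kappa=0$ and $\Lambda=4$.

\begin{rk}
Condition \eqref{stiff} forces the pressure to grow faster than any power. For a power law our threshold $\gamma_0$ depends on the data, so the case of a fixed $\gamma$ and arbitrary data is \emph{not} settled here. We have not tried to optimize the exponent $20$.
\end{rk}

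\section{Notations, Reformulations, and Main Strategies}\label{s-not}

\subsection{Notations}
Rescaling $(t,\bx)$ by $\nu$ reduces the problem to $\nu=1$ and leaves $M$ unchanged. We write $r=|\bx|$, $\bu=u\,\bx/r$, and
\[
\dot f=f_t+uf_r,\qquad\int f=\int_0^\infty f\,r\dd r,\qquad\iint f=\int_0^T\!\!\int f\dd t .
\]
The norms $\|\cdot\|_q$ and the measure $|\cdot|$ of a set refer to $r\dd r$. The relation $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $\kappa$, and $c$ is a small positive constant of the same kind. We use the arcsine average
\[
\langle f\rangle=\frac1\pi\int_{-1}^1\frac{f(z)}{\sqrt{1-z^2}}\dd z .
\]
Integration by parts gives
\begin{equation}\label{arcs}
\langle zf\rangle=\langle(1-z^2)f_z\rangle,\qquad\langle(2z^2-1)f\rangle=\langle z(1-z^2)f_z\rangle.
\end{equation}

\subsection{Reformulation in the radial coordinate}
Let $d=u_r+u/r$ be the divergence and $F=d-P$ the effective viscous flux. Then $|\nabla\bu|^2=u_r^2+u^2/r^2$, and \eqref{cns} becomes
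\begin{equation}\label{radial}
\dot\rho=-\rho d,\qquad\rho\dot u=F_r.
\end{equation}
Taking the divergence of the second equation divided by $\rho$, we find
\begin{equation}\label{Feq}
\dot F=\frac1r\Big(\frac{rF_r}{\rho}\Big)_r-|\nabla\bu|^2+\rho P'd.
\end{equation}
For $0\le a<b$,
\begin{equation}\label{divcurl}
\int_a^bd^2\,r\dd r=\int_a^b|\nabla\bu|^2r\dd r+u(b)^2-u(a)^2.
\end{equation}
Hence $\|u\|_\infty\le\|\nabla\bu\|_2=\|d\|_2$. Also $\|\nabla\bu\|_q\le C(q)\|d\|_q$ for $1<q\le\infty$, by the Hardy inequality and $u/r=r^{-2}\int_0^rd\,y\dd y$.

In \S\ref{s-basic}--\S\ref{s-upper} we assume \eqref{crit} and consider a radial regular solution on $[0,T]$ with $\rho\le\Lambda$. Set
\[
\Gamma=g(\Lambda),\qquad K=\Lambda M,\qquad P_\Lambda=P(\Lambda).
\]
Then $K\le\Gamma^{1/20}$, and by the choice of $C_\kappa$ we may take $\Gamma$ as large as we wish in terms of $\kappa$. Without affecting the solution, we redefine $i$ for $\rho>\Lambda$ so that $g\equiv\Gamma$ there.

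Let $\sigma=2\sqrt{i(\rho)}$, which has the dimension of a speed. Then $P=\frac14g\rho\sigma^2$ and $\rho\dot\sigma=-2Pd/\sigma$. For $f\ge0$ we denote by $\rho_f$ and $\sigma_f$ the values of $\rho$ and $\sigma$ in the state with pressure $f$. Since $\mathrm{d}\log P/\mathrm{d}\log\rho=g+1+\rho g'/g$,
\begin{equation}\label{slopes}
2\le\frac{\mathrm{d}\log P}{\mathrm{d}\log\rho}\lesssim\Gamma,\qquad\frac{\mathrm{d}\log P}{\mathrm{d}\log\sigma}\ge2,\qquad 4^{-\kappa}\Gamma\le g\le\Gamma\ \ \text{for }\rho\ge\frac\Lambda4.
\end{equation}
We shall work with the speeds
\[
\ts=\sigma_{|F|},\qquad U=|u|+\sigma,\qquad V=|u|+\ts .
\]
If $|F|\ge2P$ then $|F|\le2|d|$, and otherwise $\rho_{|F|}\le\sqrt2\rho$. Therefore
\begin{equation}\label{Fbound}
|F|\lesssim|d|+\Gamma\rho\ts^2.
\end{equation}

Let $L=\log\big(\sigma(\Lambda)/\sigma(\Lambda/2)\big)$, so that $c\Gamma\le L\le\Gamma$. Define the levels
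\[
s_j=\sigma(\Lambda/2)\,e^{jL/100},\qquad j=0,\dots,100.
\]
We have $s_0\ge e^{c\Gamma}\sigma(\Lambda/4)$, and $\sigma(\Lambda/4)^2\ge16/(\Gamma\Lambda)$ by \eqref{crit}. Hence
\begin{equation}\label{high}
s_0\ge\Gamma^{10}\max\{M,\sigma(\Lambda/4)\}.
\end{equation}
Thus $U<s_0$ initially, and $U,V<s_0$ for large $r$. Every state with $\sigma\ge s_0/\Gamma$ has $\rho\ge\Lambda/4$, and its pressure is comparable to $\Gamma\rho\sigma^2$.

The two main quantities are
\begin{equation}\label{GS}
G(s)=\sup_{[0,T]}\int_{U\ge s}\rho U^2+\iint_{U+\ts\ge s}d^2,\qquad S(s)=\iint_{V\ge s}\frac{|F|V}{r}.
\end{equation}

\subsection{Main strategies}
While the density grows from $\Lambda/2$ to $\Lambda$, the speed $\sigma$ doubles about $\Gamma$ times. We use a multiplier whose strength increases by $O(1/\Gamma)$ at each doubling. It shows that the energy $G$ reaching the higher levels is essentially at most $S/\Gamma$ (Lemma \ref{decay}). A flow that focuses without loss would have $S\sim\Gamma G$, so this alone gives nothing.

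The gain comes from a second, radially weighted multiplier, which yields $S\lesssim\Gamma^{3/4}G$ up to harmless factors (Lemma \ref{mor}). The viscous errors in both estimates involve $F_r$ and not $\rho_r$, and Lemma \ref{flux} controls them. After fifty steps $G$ is much smaller than $1/(\Lambda\Gamma)$. This is too little to compress a particle by a fixed factor (\S\ref{s-upper}).

\section{Some Basic Estimates}\label{s-basic}

\begin{lem}\label{energy}
We have
\[
\sup_{[0,T]}\int(\rho u^2+\Pi)+\iint|\nabla\bu|^2\lesssim M,\qquad G(s_0)\lesssim M,
\]
and $(P-\bar P)^2\lesssim\Gamma(P+\bar P)\Pi$.
\end{lem}

\begin{proof}
The first bound is the energy identity. For the second, note that $\Pi\ge\rho i(\rho)-(1+\Gamma)\rho\, i(\bar\rho)$. By \eqref{high}, this is $\gtrsim\rho\sigma^2$ when $\sigma\ge s_0/2$. For the third, write $\Pi=\int_{\bar P}^P(\rho/\rho_\tau-1)\dd\tau$. By \eqref{slopes}, $|\rho/\rho_\tau-1|\gtrsim|P-\tau|/(\Gamma(P+\bar P))$ on the interval of integration.
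\end{proof}

Let $H$ be convex, with $H''$ bounded and $H(-\bar P)=H'(-\bar P)=0$. From \eqref{Feq} and $\dot P=-\rho P'd$,
\begin{equation}\label{Hid}
\begin{aligned}
&\frac{\mathrm{d}}{\mathrm{d}t}\int\big(H(F)-H(-P)\big)+\int H''(F)\frac{F_r^2}{\rho}\\
&\qquad=\int\big(H'(F)-H'(-P)\big)\rho P'd-\int H'(F)|\nabla\bu|^2+\int\big(H(F)-H(-P)\big)d.
\end{aligned}
\end{equation}
The next bound is very large, and only its logarithm will matter in the proof of the density bound.

\begin{lem}\label{rough}
For some $C=C(\kappa)$,
\[
\sup_{[0,T]}\big(\|d\|_2^2+\|F+\bar P\|_2^2\big)+\iint|F||\nabla\bu|^2\le B:=e^{CK}\Gamma P_\Lambda.
\]
\end{lem}

\begin{proof}
Put $\bar F=F+\bar P$ and take $H(F)=\bar F^2/2$ in \eqref{Hid}. Since $|F|,|\bar F|\le|d|+P_\Lambda$, both the right-hand side of \eqref{Hid} and $\int|F||\nabla\bu|^2$ are $\lesssim\Gamma P_\Lambda\|d\|_2^2+\|d\|_3^3$. Moreover, by the Ladyzhenskaya inequality,
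\[
\|d\|_3^3\lesssim P_\Lambda\|d\|_2^2+\|\bar F\|_4^2\|d\|_2\lesssim P_\Lambda\|d\|_2^2+\|\bar F\|_2\|F_r\|_2\|d\|_2.
\]
Lemma \ref{energy} gives $\|P-\bar P\|_2^2\lesssim\Gamma P_\Lambda M$. Using $\rho\le\Lambda$, we obtain
\[
\|\bar F(t)\|_2^2+\frac1\Lambda\int_0^t\|F_r\|_2^2\dd t'\lesssim\Gamma P_\Lambda M+\Lambda\int_0^t\|d\|_2^2\|\bar F\|_2^2\dd t'.
\]
The Gr\"onwall inequality and $\iint d^2\lesssim M$ give the result.
\end{proof}

\section{Uniform Estimates of the Effective Viscous Flux}\label{s-flux}

In this section and the next, we fix $j\in\{0,\dots,49\}$ and put
\[
s=s_j,\qquad s_*=\Gamma^{10}s,\qquad Y=G(s)+\frac M\Gamma.
\]
Define the nonincreasing weight
\[
\omega(f)=\min\Big\{\frac1{s_*^2\rho_f},\frac1{\Gamma f}\Big\}\qquad\text{for }f>0.
\]
By \eqref{slopes} and $f=\frac14g\rho_f\sigma_f^2$, it satisfies
\begin{gather}
\int_0^f\omega\dd\tau\lesssim\min\Big\{\frac{f}{s_*^2\rho_f},\ 1+\frac1\Gamma\log^+\frac f{P_\Lambda}\Big\},\label{om1}\\
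\omega(f)\gtrsim\frac{\rho_f\sigma_f^2}{f^2}\min\Big\{1,\frac{\sigma_f^2}{s_*^2}\Big\},\qquad\omega(f)\gtrsim\frac1{\Gamma f}\ \ \text{if }\sigma_f\ge\frac{s_*}\Gamma.\label{om2}
\end{gather}
For both \eqref{om1} and the first part of \eqref{om2}, one treats the ranges $\sigma_f<s$ and $\sigma_f\ge s$ separately. In the second range $g$ is comparable to $\Gamma$.

\subsection{The gradient estimate}

\begin{lem}\label{flux}
$\displaystyle\iint\omega(|F|)\frac{F_r^2}{\rho}\lesssim\Gamma Y$.
\end{lem}

\begin{proof}
We apply \eqref{Hid} with $H''(F)=\omega(|F|)$. Strictly speaking, we use $\min\{\omega,n\}$ and let $n\to\infty$, as all bounds below are uniform in $n$. There are three groups of terms.

\smallskip
\textbf{1. The pressure term.} We claim that
\begin{equation}\label{claim}
P\,|H'(F)-H'(-P)|\lesssim|d|\min\{1,\Gamma\sigma^2/s_*^2\}.
\end{equation}
If $|d|\le P/2$, the left-hand side is at most $P|d|\,\omega(P/2)$, and the claim follows from the definition of $\omega$. If $|d|>P/2$, it is at most $2P\int_0^{3|d|}\omega\dd\tau$. We then use \eqref{om1}, together with $\rho_{3|d|}\ge\rho$ and $P\le\min\{2|d|,P_\Lambda\}$.

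Since $\rho P'\lesssim\Gamma P$, the first term on the right of \eqref{Hid} has time integral
\[
\lesssim\Gamma\iint_{\sigma\ge s}d^2+\Gamma^{-18}\iint d^2\lesssim\Gamma Y.
\]

\textbf{2. The cubic terms.} By \eqref{om1}, the other two integrands are
\[
\lesssim\big(1+\Gamma^{-1}\log^+(|F|/P_\Lambda)\big)|\nabla\bu|^2.
\]
Now $\log^+(|F|/P_\Lambda)\le(1+|F|/B)\log(B/P_\Lambda)$ and $\log(B/P_\Lambda)\lesssim\Gamma$. By Lemmas \ref{energy} and \ref{rough}, these terms contribute $\lesssim M\le\Gamma Y$.

\smallskip
\textbf{3. The terms at the end points in time.} As $H\ge0$, it suffices to bound $\int H(F)$ at $t=0$ and $\int H(-P)$ at $t=T$. The definition of $\omega$ and \eqref{om1} give
\[
H(f)\lesssim\frac{(f+\bar P)^2}{s_*^2\bar\rho}\le\frac{M(f+\bar P)^2}{s_*^2}\qquad\text{for all }f\in\mathbb{R};
\]
to see this, distinguish the cases $|f+\bar P|\le\bar P/2$ and $|f+\bar P|>\bar P/2$. On $\{\sigma<s\}$ we have $(P-\bar P)^2\lesssim\Gamma^2\Lambda s^2\,\Pi$. Hence $\int H(F)|_{t=0}$ and $\int_{\sigma<s}H(-P)$ are both $\lesssim1$, by \eqref{high}. On $\{\sigma\ge s\}$, \eqref{om1} gives $H(-P)\lesssim P\lesssim\Gamma\rho\sigma^2$, whose integral is $\lesssim\Gamma Y$.
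\end{proof}

\subsection{Space-time estimates at high levels}
Let $D(t)=\int_{U+\ts\ge s}d^2$, so that $\int_0^TD\dd t\le G(s)$. At both end points of a component of $\{|u|>s\}$ we have $u^2=s^2$. So \eqref{divcurl} gives
\begin{equation}\label{usup}
\int_{|u|>s}|\nabla\bu|^2\le D(t),\qquad\|u\|_\infty^2\le s^2+D(t).
\end{equation}
On $\{|u|\ge2s\}$ we therefore have $|u|^3/r\le A\,u^2/r^2$ if $r|u|\le A$, and $|u|^3/r\lesssim D(t)u^2/A$ if $r|u|\ge A$. Consequently,
\begin{equation}\label{kin}
\iint_{|u|\ge2s}\frac{\rho|u|^3}r\lesssim KY,\qquad\iint_{|u|\ge2s,\ r|u|\notin[2/\Gamma,\Gamma/2]}\frac{\rho|u|^3}r\lesssim\frac{KY}\Gamma,\qquad\iint_{|u|\ge2s}\frac{|d||u|}r\le Y.
\end{equation}

\begin{lem}\label{st}
The following estimates hold:
\begin{gather}
\iint_{U\ge s_*/8}\rho^2\sigma^4\lesssim K\Gamma Y,\label{L4}\\
\iint_{F>0,\ V\ge s_*}\frac{FV}r\lesssim\Gamma^{1/2}Y,\label{tension}\\
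S(s_*)\lesssim K\Gamma^2Y.\label{crude}
\end{gather}
\end{lem}

\begin{proof}
We prove \eqref{L4} first and then deduce the other two.

\smallskip
\textbf{1.} Where $\ts\ge s_*/\Gamma$, \eqref{slopes} and \eqref{om2} give
\[
\ts_r^2\le\frac{\ts^2F_r^2}{4F^2}\lesssim\frac{F_r^2}{\Gamma\Lambda|F|}\lesssim\omega(|F|)\frac{F_r^2}\rho.
\]
Fix $t$. For $b\in\{2^ns_*/32:n\ge0\}$, put $m_b=|\{\ts\ge b\}|$ and $I_b=\int_{b/2<\ts<b}\ts_r^2$. The planar inequality $\|f\|_2^2\lesssim|\{f\ne0\}|\,\|f_r\|_2^2$, applied to $f=(\min\{\ts,b\}-b/2)_+$, gives $b^2m_b\lesssim m_{b/2}I_b$.

If $\ts\ge b/2$ and $\sigma<b/4$, then $P\le|F|/4$, so that $|d|\ge c\Gamma\Lambda b^2$. Hence $m_{b/2}\le m'+m''$, where
\[
m'=|\{\sigma\ge b/4\}|\lesssim\frac{M}{\Lambda b^2},\qquad m''=|\{\ts\ge b/2,\ |d|\ge c\Gamma\Lambda b^2\}|.
\]
If $m''\ge m'$ we use $m_b\le2m''$. Otherwise we use $b^2m_b\lesssim m'I_b$. In both cases $b^4m_b\lesssim(M/\Lambda)I_b+b^4m''$. Summing over $b$, integrating in time, and applying Lemma \ref{flux}, we get
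\begin{equation}\label{ts4}
\Lambda^2\iint_{\ts\ge s_*/32}\ts^4\lesssim K\Gamma Y.
\end{equation}

Now let $U\ge s_*/8$. If $\sigma\le|u|$, then $\rho^2\sigma^4\lesssim\Lambda D(t)\rho u^2$ by \eqref{usup}. If $\sigma>|u|$, there are two possibilities. Either $|F|\ge P/2$, and then $\ts\ge\sigma/\sqrt2$ and \eqref{ts4} applies. Or $|d|\ge P/2$, and then $\rho\sigma^2\lesssim|d|/\Gamma$. This proves \eqref{L4}.

\smallskip
\textbf{2.} Let $\Phi(f)=\int_0^f\sigma_\tau\one_{\sigma_\tau\ge s_*/4}\dd\tau$. Then $\Phi(f)\gtrsim f\sigma_f$ when $\sigma_f\ge s_*/2$. Let $F_\pm$ be the positive and negative parts of $F$. Integration by parts gives
\[
\int\frac{\Phi(F_\pm)}r=\int_0^\infty\Phi(F_\pm)\dd r\le\int_{\pm F>0,\ \ts\ge s_*/4}\ts|F_r|.
\]
On the last set, $\rho\ts^2\lesssim\omega(|F|)F^2$ by \eqref{om2}. So Lemma \ref{flux} yields
\begin{equation}\label{parts}
\iint_{\pm F>0,\ \ts\ge s_*/2}\frac{|F|\ts}r\lesssim(\Gamma Y)^{1/2}\Big(\iint_{\pm F>0,\ \ts\ge s_*/4}F^2\Big)^{1/2}.
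\end{equation}

For $F>0$ we have $F\le d$. We obtain \eqref{tension} by using \eqref{parts} where $\ts\ge|u|$, and the last bound of \eqref{kin} where $\ts<|u|$.

For general $F$ with $\ts\ge s_*/4$ we have $F^2\lesssim d^2+\Gamma^2\rho^2\sigma^4\one_{\sigma\ge s_*/8}$. We obtain \eqref{crude} by using \eqref{parts} and \eqref{L4} where $\ts\ge|u|$, and \eqref{Fbound} and \eqref{kin} where $\ts<|u|$.
\end{proof}

\section{Decay of the Energy at High Levels}\label{s-decay}

\subsection{An approximate entropy identity}
Let $\psi(r,\xi)$ vanish for $|\xi|\le s_*$, and let primes denote derivatives in $\xi$. Assume that $\psi''$ is locally Lipschitz and $|\psi''|\le2$. Assume also that there is $\beta>0$ such that, for all $r$, $u$ and $\sigma$,
\begin{equation}\label{osc}
\inf_{a\in\mathbb{R}}\big\langle|\psi''(r,u+\sigma z)-a|\big\rangle\lesssim\beta\min\{1,\sigma/s_*\}.
\end{equation}
Define $e(r,\sigma,u)=\langle\psi(r,u+\sigma z)\rangle$, and
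\begin{align*}
\bar a&=\int_0^1e_{uu}\big(r,\sigma_{|P-\vartheta d|},u\big)\dd\vartheta,\\
\Sigma&=\int_0^{-F}\big\langle(\psi'-u\psi''+r\partial_r\psi')(r,u+\sigma_{|\tau|}z)\big\rangle\dd\tau.
\end{align*}
Thus $\bar a$ is the mean of $e_{uu}(r,\sigma_{|\tau|},u)$ over $\tau$ between $-F$ and $P$. Below, $\partial_re$ is the derivative at fixed $(\sigma,u)$.

\begin{lem}\label{entropy}
For all $t\in[0,T]$,
\[
\Big|\int\rho e\,(t)+\int_0^t\!\!\int\Big(\bar a\,d^2-\frac\Sigma r-\rho u\,\partial_re\Big)\dd t'\Big|\lesssim\beta K\Gamma^{1/2}Y.
\]
\end{lem}

\begin{proof}
We derive a local balance law and then estimate its two error terms.

\smallskip
\textbf{1.} Introduce
\[
q=\int_0^{-F}e_u(r,\sigma_{|\tau|},u)\dd\tau,\qquad R=\frac{2P}\sigma e_\sigma-\int_0^Pe_{uu}(r,\sigma_\tau,u)\dd\tau,
\]
and $\Delta=e_u(r,\sigma,u)-e_u(r,\ts,u)$. By \eqref{radial},
\[
\rho\dot e=e_uF_r-\frac{2P}{\sigma}e_\sigma d+\rho u\,\partial_re.
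\]
The total $r$-derivative of $q$ is $-e_u(r,\ts,u)F_r+q_u(d-u/r)+\partial_rq$. Moreover, $q_u-2Pe_\sigma/\sigma=-\bar a\,d-R$ and $q-uq_u+r\partial_rq=\Sigma$. Adding these relations gives
\begin{equation}\label{local}
\rho\dot e+\frac1r(rq)_r+\bar a\,d^2=\frac\Sigma r+\rho u\,\partial_re+\Delta\,F_r-R\,d.
\end{equation}
All terms vanish for large $r$, and $e=0$ at $t=0$. It remains to bound $\iint|\Delta||F_r|$ and $\iint|R||d|$.

\smallskip
\textbf{2.} Let $f=\max\{P,|F|\}$. Since $|P-|F||\le|d|$, \eqref{slopes} gives $|\sigma-\ts|\le\sigma_f|d|/f$. We have $e_{u\sigma}=\langle z\psi''\rangle$ and $\langle z\rangle=0$, so \eqref{osc} implies
\[
|\Delta|\lesssim\beta\,\frac{\sigma_f|d|}f\min\{1,\sigma_f/s_*\}.
\]
Since $\rho\le\rho_f$, it follows from \eqref{om2} that
\[
\rho\Delta^2\lesssim\beta^2\omega(f)d^2\le\beta^2\omega(|F|)d^2.
\]
Also $\Delta=0$ unless $U+\ts\ge s_*$. Lemma \ref{flux} now gives $\iint|\Delta||F_r|\lesssim\beta\Gamma^{1/2}Y$.

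\smallskip
\textbf{3.} By \eqref{arcs}, $2Pe_\sigma/\sigma=2P\langle(1-z^2)\psi''\rangle$. Differentiating in $P$ at fixed $(r,u)$ and using \eqref{arcs} again, we find
\[
\partial_PR=\Big(\frac{\mathrm{d}\log i}{\mathrm{d}\log P}-1\Big)\langle(2z^2-1)\psi''\rangle.
\]
The last factor is $\lesssim\beta$, by \eqref{osc} and $\langle2z^2-1\rangle=0$. Furthermore,
\[
\Big(1-\frac{\mathrm{d}\log i}{\mathrm{d}\log P}\Big)\mathrm{d}P=\Big(1+\frac{\rho g'}g\Big)\rho\dd i.
\]
Hence $|R|\lesssim\beta\rho\sigma^2\one_{U\ge s_*}$, and \eqref{L4} gives $\iint|R||d|\lesssim\beta K\Gamma^{1/2}Y$.
\end{proof}

Both applications of this lemma use the following cut-off. Let
\[
s^*=\frac{s_{j+1}}{20},\qquad\alpha=\frac1{\log(s^*/s_*)}\lesssim\frac1\Gamma,
\]
and set
\[
\chi=0\ \text{ on }[0,s_*],\qquad\chi(y)=\alpha\log\frac y{s_*}\ \text{ on }[s_*,s^*],\qquad\chi=1\ \text{ on }[s^*,\infty).
\]

\subsection{The superquadratic estimate}

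\begin{lem}\label{decay}
$G(s_{j+1})\lesssim K\Gamma^{-1/2}Y+\Gamma^{-1}S(s_j)$.
\end{lem}

\begin{proof}
Take $\psi''=\chi(|\xi|)$, independent of $r$. Then \eqref{osc} holds with $\beta=\alpha$. Indeed, $|\chi'|\le\alpha/s_*$, and
\[
\big\langle|\chi(|u+\sigma z|)-\chi(U)|\big\rangle\le\alpha\Big\langle\log\frac U{|u+\sigma z|}\Big\rangle\lesssim\alpha.
\]
With $\xi=u+\sigma_{|\tau|}z$ we have
\[
\psi'-u\psi''=\sigma_{|\tau|}z\,\psi''-\sgn\xi\int_0^{|\xi|}y\chi'(y)\dd y.
\]
It follows that $|\Sigma|\lesssim\alpha|F|V\one_{V\ge s_*}$. By Lemma \ref{entropy},
\[
\sup_{[0,T]}\int\rho e+\iint\bar a\,d^2\lesssim\alpha\big(K\Gamma^{1/2}Y+S(s_j)\big).
\]

It remains to bound the nonnegative functions $e$ and $\bar a$ from below. On a set of $z$ of arcsine measure at least $\frac13$ we have $|u+\sigma z|\ge(|u|+\sigma)/2$. Hence $e\gtrsim U^2$ when $U\ge s_{j+1}$. Next, on at least a quarter of the interval between $-F$ and $P$ we have $|\tau|\ge\frac12\max\{P,|F|\}$, and there $\sigma_{|\tau|}\ge\max\{\sigma,\ts\}/\sqrt2$. Hence $\bar a\gtrsim1$ when $U+\ts\ge s_{j+1}$.
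\end{proof}

\subsection{The radially weighted estimate}

\begin{lem}\label{mor}
$S(s_{j+1})\lesssim\big(K\Gamma^{3/4}Y+\Gamma^{-3/4}S(s_j)\big)\log\Gamma$.
\end{lem}

\begin{proof}
Define
\[
W=1\ \text{ on }[0,\Gamma^{-1}],\qquad W(A)=1+\frac{\log(\Gamma A)}{2\log\Gamma}\ \text{ on }[\Gamma^{-1},\Gamma],\qquad W=2\ \text{ on }[\Gamma,\infty).
\]
We take
\[
\psi''(r,\xi)=\sgn\xi\;\chi(|\xi|)\,W(r|\xi|).
\]
This function is nondecreasing in $\xi$, and \eqref{osc} holds with $\beta=1$.

\smallskip
\textbf{1. A nonnegative source term.} Since $\psi'=\int_0^{|\xi|}\chi(y)W(ry)\dd y$, an integration by parts gives
\begin{equation}\label{cancel}
\psi'-u\psi''+r\partial_r\psi'=(\xi-u)\psi''-\int_0^{|\xi|}y\chi'(y)W(ry)\dd y.
\end{equation}
The last integral is at most $2\alpha|\xi|$ and vanishes for $|\xi|\le s_*$. Put
\[
\mathcal N=\one_{F<0}\int_0^{|F|}\sigma_\tau\big\langle z\,\psi''(r,u+\sigma_\tau z)\big\rangle\dd\tau.
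\]
The integrand is nonnegative because $\psi''$ is monotone. By \eqref{cancel},
\[
|\Sigma-\mathcal N|\lesssim(\alpha|F|+F_+)V\one_{V\ge s_*}.
\]
Hence \eqref{tension} gives $\iint|\Sigma-\mathcal N|/r\lesssim\Gamma^{-1}S(s_j)+\Gamma^{1/2}Y$.

The terms $\int\rho|e|$ and $\iint|\bar a|d^2$ are $\lesssim Y$. Finally,
\[
\rho|u\,\partial_re|\lesssim\frac{\rho|u|U^2}{r}\one_{U\ge s_*}.
\]
Where $\sigma\le|u|$, the integral of this term is $\lesssim KY$ by \eqref{kin}. Where $\sigma>|u|$, we have $\rho\sigma^2\lesssim P/\Gamma$, and either $|F|\ge P/2$ or $|d|\ge P/2$. The first case contributes $\lesssim S(s_j)/\Gamma$. The second contributes $\lesssim(YM)^{1/2}/\Gamma\le Y$. Lemma \ref{entropy} therefore yields
\begin{equation}\label{gain}
\iint\frac{\mathcal N}r\lesssim K\Gamma^{1/2}Y+\Gamma^{-1}S(s_j).
\end{equation}

\textbf{2. Coercivity.} The part of $S(s_{j+1})$ where $F>0$ is bounded by \eqref{tension}. So let $F<0$ and $V\ge s_{j+1}=20s^*$. For $\tau\in[|F|/2,|F|]$ we have $\ts/\sqrt2\le\sigma_\tau\le\ts$. Moreover,
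\[
\langle z\psi''\rangle=\big\langle\one_{z>0}\,z\,\big(\psi''(r,u+\sigma_\tau z)-\psi''(r,u-\sigma_\tau z)\big)\big\rangle,
\]
and the integrand is nonnegative. We distinguish three cases.

\smallskip
(a) \emph{Suppose $\ts\ge4|u|$.} For $z\ge\frac12$, the two arguments $u\pm\sigma_\tau z$ have opposite signs and modulus at least $s^*$. The difference is then at least $2$, so $\mathcal N\gtrsim|F|V$.

\smallskip
(b) \emph{Suppose $\Gamma^{-1/8}|u|\le\ts<4|u|$ and $2/\Gamma\le r|u|\le\Gamma/2$.} For $\frac1{16}\le z\le\frac18$, both arguments have the sign of $u$ and modulus between $|u|/2$ and $3|u|/2$. There $\chi=1$ and $W$ is logarithmic. The difference is then $\gtrsim\ts/(|u|\log\Gamma)$, so
\[
\mathcal N\gtrsim\frac{|F|\ts^2}{|u|\log\Gamma}\gtrsim\frac{|F|V}{\Gamma^{1/4}\log\Gamma}.
\]

(c) \emph{In the remaining region}, $\ts<4|u|$ and $|u|\ge2s$. In addition, either $\ts^2<\Gamma^{-1/4}u^2$ or $r|u|\notin[2/\Gamma,\Gamma/2]$. By \eqref{Fbound},
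\[
|F|V\lesssim|d||u|+\Gamma\rho\ts^2|u|.
\]
By \eqref{kin}, this region contributes $\lesssim K\Gamma^{3/4}Y$.

\smallskip
Combining the three cases with \eqref{gain} proves the lemma.
\end{proof}

\subsection{Iteration}

\begin{lem}\label{small}
$G(s_{50})\le3M\Gamma^{-17/16}$.
\end{lem}

\begin{proof}
Let $X_j=G(s_j)+\Gamma^{-7/8}S(s_j)$. Lemma \ref{energy} and \eqref{crude} with $j=0$ give $X_1\le\Gamma^2$, because $s_1\ge\Gamma^{10}s_0$. By Lemmas \ref{decay} and \ref{mor}, for $1\le j\le49$,
\[
X_{j+1}\le CK\Gamma^{-1/8}\log\Gamma\,\Big(X_j+\frac M\Gamma\Big)\le\Gamma^{-1/16}\Big(X_j+\frac M\Gamma\Big).
\]
Here we used $K\le\Gamma^{1/20}$ and the largeness of $\Gamma$. Therefore
\[
X_{50}\le\Gamma^{2-49/16}+2M\Gamma^{-17/16}\le3M\Gamma^{-17/16}.\qedhere
\]
\end{proof}

\section{Global Uniform Upper Bound of the Density}\label{s-upper}

Let $r(t)$ be a particle path and let $\ell>0$. For $y\in[r(t),r(t)+\ell]$ put
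\[
\zeta=1-\frac{(y-r(t))^2}{\ell^2},\qquad I(t)=\int_{r(t)}^{r(t)+\ell}\zeta\rho u\dd y.
\]
Let $[f]$ denote the average of $f$ over this interval with respect to the probability density $-\zeta_y$, which is at most $2y/\ell^2$. By \eqref{radial},
\[
F(t,r(t))=[F]-\int_{r(t)}^{r(t)+\ell}\zeta\rho\dot u\dd y.
\]
Along the path, $\frac{\mathrm{d}}{\mathrm{d}t}\log\rho=-F-P$. Since $\rho y\dd y$ is transported by the flow, we obtain
\begin{equation}\label{particle}
\frac{\mathrm{d}}{\mathrm{d}t}(\log\rho-I)+P=[P]-[d]+\int_{r(t)}^{r(t)+\ell}\Big(\frac{\zeta\rho u^2}y-\rho u\dot\zeta\Big)\dd y.
\end{equation}
The quantity $\log\rho-I$ equals $[\log\rho]-\int\zeta\rho v\dd y$, where
\[
v=u+\frac{\rho_r}{\rho^2}
\]
is the effective velocity for constant viscosity. We record that
\begin{equation}\label{easy}
\int_{r(t)}^{r(t)+\ell}\rho|u\dot\zeta|\dd y\le2\Lambda\|u\|_\infty^2,\qquad|[d]|\le\frac{\sqrt2\,\|d\|_2}\ell.
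\end{equation}

\begin{lem}\label{upper}
Under the standing assumptions of \S\ref{s-not}, $\rho<\Lambda$ on $[0,T]\times\mathbb{R}^2$.
\end{lem}

\begin{proof}
Let $s=s_{50}$ and $\ell=1/(\Gamma s)$. Let $\rho'$ be the density at which $\sigma=s_{75}$, and put $P_*=P(\rho')$. Then
\begin{equation}\label{gap}
\log\frac\Lambda{\rho'}\ge\frac L{2\Gamma}\ge c,\qquad P_*\ge e^{c\Gamma}s^2.
\end{equation}
Suppose that some particle reaches the density $\Lambda$ at time $t_2$. Let $t_1<t_2$ be the last time at which its density equals $\rho'$. Then $P\ge P_*$ along its path on $[t_1,t_2]$.

\smallskip
\textbf{1. The right-hand side of \eqref{particle}.} We have $P\lesssim\Gamma\Lambda s^2$ on $\{\sigma<s\}$, and $\int_{\sigma\ge s}P\lesssim\Gamma G(s)\le\Gamma$. Hence
\[
[P]\lesssim\Gamma\Lambda s^2+\Gamma^3s^2.
\]
As before, let $D(t)=\int_{U+\ts\ge s}d^2$. Outside the set in this integral, $|d|\le|F|+P\lesssim\Gamma\Lambda s^2$. If $r(t)\le\ell$, then \eqref{divcurl} gives
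\[
\int_{r(t)}^{r(t)+\ell}\frac{u^2}y\dd y\le\int_0^{2\ell}d^2\,y\dd y\lesssim D(t)+\Lambda^2s^2.
\]
If $r(t)>\ell$, the same integral is at most $\|u\|_\infty^2\le s^2+D(t)$.

By \eqref{gap}, all the above multiples of $s^2$ are negligible compared with $P_*$. Using \eqref{easy} and the Young inequality, we find that the right-hand side of \eqref{particle} is at most
\[
\frac{P_*}2+C\Lambda D(t)+\frac{C\|d\|_2^2}{\ell^2P_*}.
\]
Integrating over $[t_1,t_2]$, we obtain
\begin{equation}\label{last}
\log\frac\Lambda{\rho'}\le2\sup_{[0,T]}|I|+C\Lambda G(s)+CM\Gamma^2e^{-c\Gamma}.
\end{equation}

\textbf{2. The bound for $I$.} Let $\ell_0=1/(\Gamma\Lambda\sqrt B)$. The part of $I$ where $|u|\le s$ is at most $\Lambda s\ell=\Lambda/\Gamma$. The part where $y\le\ell_0$ is at most $\Lambda\ell_0\|u\|_\infty\le1/\Gamma$, by Lemma \ref{rough}. By the Cauchy--Schwarz inequality, the rest is at most
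\[
\big(\Lambda\,G(s)\log(1+\ell/\ell_0)\big)^{1/2}.
\]
Since $P_\Lambda\lesssim\Gamma\Lambda e^{L}s^2$, we have $\log(1+\ell/\ell_0)\lesssim\Gamma$. Lemma \ref{small} then gives
\[
|I|\lesssim\frac\Lambda\Gamma+\big(K\Gamma^{-1/16}\big)^{1/2}\lesssim\Gamma^{-1/160}.
\]

Thus the right-hand side of \eqref{last} is $\lesssim\Gamma^{-1/160}$. This contradicts \eqref{gap} once $C_\kappa$ is large enough.
\end{proof}

\section{Global Well-Posedness of Regular Solutions}\label{s-global}

We now prove Theorem \ref{thm2}. We use the standard local theory \cite{MN,Kaw}: data satisfying \eqref{reg} generate a unique regular solution, on a time interval that depends only on the $H^3$ norm of $(\rho_0-\bar\rho,\bu_0)$, on $\inf\rho_0$, and on the coefficients of the system. Uniqueness and invariance under $\mathrm{O}(2)$ make this solution radially symmetric.

Let $[0,T^*)$ be the maximal interval of existence. The function $t\mapsto\sup\rho(t)$ is continuous, it starts below $\Lambda$, and the supremum is attained whenever it exceeds $\bar\rho$. By Lemma \ref{upper} it never reaches $\Lambda$. Suppose that $T^*<\infty$. In the three steps below, $C$ may depend on the data, the pressure law, $\Lambda$ and $T^*$.

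\smallskip
\textbf{1. The lower bound of the density.} By Lemma \ref{rough}, the norms $\|\bar F\|_2$, $\|d\|_2$ and $\|u\|_\infty$ are bounded on $[0,T^*)$, where $\bar F=F+\bar P$. Take $\ell=1$ in \eqref{particle}. Then $|I|\le C$, and \eqref{easy} gives $\frac{\mathrm{d}}{\mathrm{d}t}(\log\rho-I)\ge-C$. Hence $\rho\ge C^{-1}$.

\smallskip
\textbf{2. Lipschitz bounds.} Let $2<q<\infty$ and $w=|\bar F|^{q/2}$. Test \eqref{Feq} with $|\bar F|^{q-2}\bar F$. Since $d-\bar F=P-\bar P$ is bounded in $L^2\cap L^\infty$, we get
\[
\frac{\mathrm{d}}{\mathrm{d}t}\|w\|_2^2+C(q)^{-1}\|w_r\|_2^2\le C(q)\big(1+\|w\|_2^2+\|\bar F\|_{q+1}^{q+1}\big).
\]
Moreover,
\[
\|\bar F\|_{q+1}^{q+1}\le\|\bar F\|_2\|w\|_4^2\le C\|w\|_2\|w_r\|_2.
\]
So $\bar F$ and $\nabla\bu$ are bounded in $L^q$ for every finite $q\ge2$.

Consequently \eqref{Feq} is a uniformly parabolic equation in divergence form on $\mathbb{R}^2$. Its drift and initial data are bounded, and its source lies in $L^\infty(0,T^*;L^4)$. By the De Giorgi--Nash--Moser bound \cite[Chapter III, \S\S7--8]{LSU}, $F$ is bounded. Hence $\|\nabla\bu\|_\infty\le C\|d\|_\infty\le C$.

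By \eqref{radial}, the effective velocity satisfies
\[
\dot v=\Big(\frac ur-\rho P'\Big)(v-u).
\]
Therefore $v$ is bounded, and so is $\nabla\rho$.

\smallskip
\textbf{3. The $H^3$ bound.} For radial flow the momentum equation reads
\[
\bu_t+\bu\cdot\nabla\bu+\rho^{-1}\nabla P=\rho^{-1}\Delta\bu.
\]
Let $Z=\|(\rho-\bar\rho,\bu)\|_{H^3}^2$. By the Gagliardo--Nirenberg inequality $\|\nabla^2f\|_{L^4}^2\le C\|\nabla f\|_{L^\infty}\|\nabla^3f\|_{L^2}$ and Steps 1--2,
\[
\|\nabla^2(\rho^{-1}\Delta\bu)-\rho^{-1}\nabla^2\Delta\bu\|_{L^2}^2\le CZ.
\]
The usual product and commutator estimates, again with Steps 1--2, then give
\[
Z'+C^{-1}\|\nabla\bu\|_{H^3}^2\le CZ.
\]
So $Z$ is bounded on $[0,T^*)$. Together with Step 1, this allows the local theory to continue the solution past $T^*$, which is a contradiction.

\smallskip
Hence $T^*=\infty$. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1} and Corollary \ref{cor}.\qed

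\end{document}
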